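\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Intermediate Ricci curvature and the Kreck--Stolz invariant]{Positive Intermediate Ricci Curvature and the Kreck--Stolz Invariant in Dimension Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider simply connected spin 7-manifolds with the cohomology ring of an $S^3$ bundle over $S^4$ or $\CP^2$ with nonzero Euler class. On each of them, every value that the Kreck--Stolz $s$ invariant takes in positive scalar curvature is attained by a metric with $\Ric_4>0$. The moduli space of such metrics therefore has infinitely many path components. For the circle bundles studied by Goodman we also find infinitely many components of the moduli space of nonnegative sectional curvature that contain metrics with common bounds on curvature and diameter.
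\end{abstract}

\maketitle

A Riemannian manifold has $\Ric_k>0$ if $\sum_{i=1}^k\sec(v,e_i)>0$ for all orthonormal vectors $v,e_1,\dots,e_k$. The condition becomes stronger as $k$ decreases. In dimension 7 it runs from positive Ricci curvature at $k=6$ to positive sectional curvature at $k=1$. We write $\M_{\Ric_k>0}(M)$ for the space of such metrics on $M$ modulo diffeomorphisms, and similarly for other curvature conditions.

The main tool for separating components of these spaces is the $s$ invariant of Kreck and Stolz \cite{KS}. They applied it to homogeneous circle bundles over $\CP^2\times\CP^1$, and \cite{DKT} extended this to higher dimensions. Goodman \cite{Go} proved that $\M_{\sec\geq0}$ and $\M_{\Ric>0}$ have infinitely many path components for
\begin{itemize}
\item the $S^3$ bundles over $S^4$ and $\CP^2$ with spin total space and nonzero Euler class, and
\item two families $M^t_{a,b}$, $t(a+b)^2\neq ab$, and $\bar M^{2t}_{a,2b}$ of circle bundles over $S^2$ bundles over $\CP^2$.
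\end{itemize}
The bundles over $S^4$ were also treated by Dessai \cite{De}, and further 2-connected manifolds in \cite{Go2}.

For positive Ricci curvature, surgery and connected sums give many more examples, see \cite{W,Bu,Re}. Reiser and Wraith \cite{RW1,RW2} carried the surgery and bundle constructions over to $\Ric_k>0$. On the manifolds above their methods require $k\geq5$. Homotopy 7-spheres have recently been given positive sectional curvature \cite{HLY}.

We strengthen the Ricci half of Goodman's theorems in three ways. We lower $k$ from 6 to 4, we need no bundle structure, and we obtain every possible value of $s$. By comparison, the bundle metrics on an $S^3$ bundle over $S^4$ attain a set of values of density zero.

A closed simply connected 7-manifold is of \emph{type $r$} if $H^2\cong\Z$, $H^3=0$, and $H^4$ is cyclic of finite order $r$, generated by the square of a generator of $H^2$.

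\begin{main}\label{A}
Let $M^7$ be a closed simply connected spin manifold with vanishing rational Pontryagin class. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is 2-connected and $H^4(M,\Z)$ is cyclic;
\item[(b)] $M$ is of type $r$ for some $r\geq1$;
\item[(c)] $M$ is a linear $S^3$ bundle over $\CP^2$.
\end{enumerate}
Then $M$ admits metrics with $\Ric_4>0$, and their $s$ invariants fill a coset of $\Z$ in $\Q$. In particular $\M_{\Ric_k>0}(M)$ has infinitely many path components for $k=4,5,6$.
\end{main}

The range of $s$ is optimal, since the $s$ invariants of any two metrics of positive scalar curvature on $M$ differ by an integer. Conditions (a) and (b) depend only on the homotopy type, so we have

\begin{cor*}
The conclusion of Theorem \ref{A} holds for every closed smooth manifold homotopy equivalent to one of Goodman's examples.
\end{cor*}

Theorem \ref{A} also applies to $S^3\times S^4$ and to one bundle over $\CP^2$ with Euler class zero. These are the two bundles with Euler class zero on which $s$ is defined. Both were excluded in \cite{Go}.

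\smallskip
Our second result strengthens the sectional curvature half of Goodman's theorem on circle bundles. The analogous property of the homogeneous examples appears in \cite{DKT}.

\begin{main}\label{B}
Let $M$ be $M^t_{a,b}$ with $\gcd(a,b)=1$ and $t(a+b)^2\neq ab$, or $\bar M^{2t}_{a,2b}$ with $\gcd(a,2b)=1$. There is a $D>0$ such that infinitely many path components of $\M_{\sec\geq0}(M)$ contain a metric with $0\leq\sec\leq1$ and diameter at most $D$.
\end{main}

This includes the Aloff--Wallach spaces $M^1_{a,b}$ and the Eschenburg spaces $M^{-1}_{a,b}$.

\smallskip
One would most like to have Theorem \ref{A} with $k=1$, and we do not prove this. Remark \ref{limit} explains why our construction stops at $k=4$. We also do not decide whether every value of $s$ occurs in nonnegative sectional curvature, and we say nothing about moduli spaces of non-spin manifolds.

\smallskip
For Theorem \ref{A} we cut $M$ along $S^3\times S^3$ into two disc bundles. The usual way to realize the gluing map is through connection metrics with short fibers, which have negatively curved planes. Instead we join the product metric to its pullback by a path of Cheeger deformations \cite{Ch}, all with $\sec\geq0$. This uses the symmetry of the Ledger--Obata space $(S^3)^3/\Delta S^3$ \cite{LO}. We run through the path on a logarithmic time scale, an idea used for Ricci curvature by Perelman \cite{Pe} and by Colding and Naber \cite{CN}. Letting the cross sections grow like $r^{1/5}$ gives $\Ric_4>0$. As in \cite{W}, the $s$ invariant is read off from a plumbing, and two extra handles adjust it at will.

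For Theorem \ref{B} we fix the base of the circle bundle and move its Euler class through solutions of a Pell equation.

\section{Preliminaries}

For a spin manifold $W$ let $p=p_1(W)/2$. If $W^8$ is compact and $p$ vanishes rationally on $\partial W$, then the number $p^2\in\Q$ is defined, and we put
\[t(W)=\frac{\sign(W)-p^2}{224}.\]
Two metrics of positive scalar curvature are \emph{isotopic} if they are joined by a path of such metrics.

\begin{thm}[\cite{KS}]\label{ks}
Let $M^7$ be a closed simply connected spin manifold with vanishing rational Pontryagin class, and let $\scal(g)>0$. The number $s(M,g)\in\Q$ is preserved by isotopies and orientation preserving isometries, and modulo $\Z$ it is independent of $g$. Its absolute value is constant on path components of $\M_{\scal>0}(M)$.

If $g$ extends to a metric of positive scalar curvature on a compact spin manifold $W$ with $\partial W=M$, which is a product near the boundary, then $s(M,g)=t(W)$.
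\end{thm}

A spin manifold $M$ of type $r$ bounds a spin manifold $V$ over which a generator of $H^2(M,\Z)$ extends to a class $z$. The invariants $s_i(M)\in\Q/\Z$ of \cite{KS1} are
\[s_1=-t(V),\qquad s_2=\frac{z^4-pz^2}{24},\qquad s_3=\frac{4z^4-pz^2}{6}.\]

\begin{thm}[\cite{KS1}, Theorem 3.1]\label{class}
Two spin manifolds of type $r$ with the same $s_1,s_2,s_3$ are orientation preservingly diffeomorphic.
\end{thm}

Connected sum with a homotopy sphere fixes $s_2$ and $s_3$, and adds its Eells--Kuiper invariant to $s_1$. The Eells--Kuiper invariant identifies $\Theta_7$ with $\frac1{28}\Z/\Z$ \cite{EK}.

\smallskip
Throughout, $N=S^3\times S^3$ consists of pairs of unit quaternions, and $g_0$ is the product of the unit metrics. We use the diffeomorphisms
\[\tau_{a,b}(u,v)=(u,u^avu^b),\qquad \iota(u,v)=(v,u),\qquad\kappa=\tau_{1,-1}.\]
The $\tau_{a,b}$ are called \emph{twists}. They form a group and extend over $S^3\times D^4$ by the same formula. Every product of twists and $\iota$ can be written as
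\begin{equation}\label{word}
\phi=\tau_\ell\,\iota\,\tau_{\ell-1}\cdots\iota\,\tau_1
\end{equation}
with twists $\tau_i$, some of which may be trivial.

\begin{thm}[\cite{Kr}, Theorem 2]\label{kreck}
The group of isotopy classes of diffeomorphisms of $N$ acting trivially on homology maps onto $\operatorname{Hom}(H_3(N),S\pi_3SO(3))\cong\Z^2$, by the change in the normal framings of embedded 3-spheres. The kernel consists of the classes supported in a disc.
\end{thm}

The maps $\tau_{1,0}$ and $\iota$ generate $GL(H_3(N))$, while $\kappa$ and $\iota\kappa\iota$ map to a basis of $\Z^2$. Hence, up to isotopy and a diffeomorphism supported in a disc, every diffeomorphism of $N$ has the form \eqref{word}.

\smallskip
Let a compact Lie group $K$ with a biinvariant metric $b$ act isometrically on $(X,g)$, with momentum map $\mu:T^*X\to\mathfrak k^*$. The \emph{Cheeger deformation} $g_t$, $t\geq0$, has dual metric $g^{-1}+t|\mu|^2$. For $t>0$ it is the base of a Riemannian submersion from $(X\times K,g+t^{-1}b)$. The horizontal lift $(v_1,v_2)$ of the vector dual to $\xi\in T^*X$ satisfies
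\begin{equation}\label{lift}
v_1=g^{-1}\xi,\qquad |v_2|^2=t|\mu(\xi)|^2 .
\end{equation}
By O'Neill's formula, if $g$ has $\sec\geq0$ and $\scal>0$, then so does $g_t$. We always give $S^1$ and $S^3$ their unit metrics.

Finally, write $R_0(v,w)=\langle R(v,w)w,v\rangle$ for the curvature of $g_0$. For every $v\neq0$,
\begin{equation}\label{null}
\{w\mid R_0(v,w)=0\}\text{ is a subspace of dimension at most }4.
\end{equation}

\section{Metrics on caps and necks}

A \emph{frame} is an orthonormal family $F=(v,e_1,\dots,e_4)$, and we set $\Ric(F)=\sum_i\sec(v,e_i)$. Thus $\Ric_4>0$ means that $\Ric(F)>0$ for all frames.

A path $h_\sigma$, $\sigma\in[0,1]$, of metrics on $N$ is \emph{admissible} if it consists of finitely many pieces $(f^*g_0)_{t(\sigma)}$. In each piece, $f$ is a diffeomorphism, the subscript denotes a Cheeger deformation, and $t(\sigma)\in[0,1]$ is smooth and constant near the ends. Admissible paths can be reversed, concatenated and pulled back.

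\begin{lem}\label{path}
For each twist $\tau$ there is an admissible path $\gamma_\tau$ from $g_0$ to $\tau^*g_0$.
\end{lem}

\begin{proof}
Consider the three commuting actions of $q\in S^3$ on $N$ given by
\[(u\bar q,v),\qquad(u,v\bar q),\qquad(qu,qv),\]
and let $C_1,C_2,C_3$ be the squared norms of their momentum maps. The dual metric of $g_0$ is $C_1+C_2$.

The twist $\tau(u,v)=(u,u^{-1}v)$ carries the second and third actions to $(u,v\bar q)$ and $(qu,v)$. So $\tau^*g_0$ has dual metric $C_2+C_3$. Therefore $C_1+C_2+C_3$ is a Cheeger deformation of $g_0$ along the third action, and also of $\tau^*g_0$ along the first. This gives the path for $\tau_{-1,0}$.

Conjugating by the isometry $(u,v)\mapsto(\bar u,\bar v)$ gives the path for $\tau_{0,-1}$. These two twists generate the rest.
\end{proof}

Give $D^j$, $j=2,4$, a \emph{torpedo metric} $dr^2+f(r)^2ds^2_{j-1}$, $0\leq r\leq r_2$. We require that it has positive curvature for $r<r_1$ and that $f=1$ on $[r_1,r_2]$. We define two caps with $\sec\geq0$ and $\scal>0$.
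\begin{itemize}
\item $Y_{S^4}$ is $D^4\times S^3$, with the Cheeger deformation ($t=1$) of the product metric along the diagonal action by left multiplication.
\item $Y_{\CP^2}=(D^2\times N)/S^1$. The circle acts by $z\cdot(w,u,v)=(zw,zu,(zv_1,v_2))$, where $v=(v_1,v_2)\in\mathbb C^2$. We identify the boundary with $N$ by setting $w=1$.
\end{itemize}
Each $Y_B$ is a linear $S^3$ bundle over $B\setminus D^4$, trivialized over the boundary. The second has $w_2\neq0$. On the collar $r\geq r_1$ the metric $g_B$ of $Y_B$ is $dr^2+h_B$, where $h_B$ is a Cheeger deformation of $g_0$.

\begin{lem}\label{cap}
Let $\psi(r)$ be a smooth even function. Suppose that $\psi''<0$ on $[0,r_2]$, or that $B=S^4$ and $\psi''<0$ on $\{0\}\cup[r_1,r_2]$. Then $e^{2\epsilon\psi}g_B$ has $\Ric_4>0$ for all small $\epsilon>0$.
\end{lem}

\begin{proof}
For a frame $F$ of $g_B$ let $\Delta_F\psi=4\Hess\psi(v,v)+\sum_i\Hess\psi(e_i,e_i)$. Up to a positive factor, the conformal change replaces $\Ric(F)$ by $\Ric(F)-\epsilon\Delta_F\psi+O(\epsilon^2)$. By compactness it suffices to show that $\Delta_F\psi<0$ whenever $\Ric(F)=0$.

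Let $F$ be such a frame. Lift it horizontally to $D^2\times N$ or to $D^4\times S^3\times S^3$, and let $E$ be its 5-dimensional span. By O'Neill's formula, every plane in $E$ containing $v$ is flat upstairs. The Hessian of $\psi$ can be computed on the disc factor.

Let $B=\CP^2$. Then $\Hess\psi\leq0$. Suppose that $\Delta_F\psi=0$. Then $dr$ vanishes on $E$ if $r>0$, and $E\subset TN$ if $r=0$. In both cases $E$ projects injectively to $TN$, because a nonzero vector tangent to a circle in $D^2$ is not horizontal. This contradicts \eqref{null}.

Let $B=S^4$ and write vectors as $(w_1,w_2,w_3)$. Horizontality determines each of $w_2,w_3$ from the other two components.

If $0<r<r_1$, all three factors are positively curved. So $E$ has one-dimensional image in each factor where $v$ is nonzero. If $v_1\neq0$, this gives $\dim E\leq1+3$. If $v_1=0$, then $v_2$ and $v_3$ are both nonzero. A horizontal vector with $w_2=w_3=0$ is radial, so $\dim E\leq3$. Hence $F$ cannot lie over $0<r<r_1$.

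If $r=0$, then $\Hess\psi(w,w)=\psi''(0)|w_1|^2$, and $w_1$ vanishes only on a 3-dimensional horizontal subspace. If $r\geq r_1$, then $\Hess\psi=\psi''dr^2$, and $dr$ cannot vanish on $E$ by \eqref{lift} and \eqref{null}. In both cases $\Delta_F\psi<0$.
\end{proof}

The next lemma is the main geometric step.

\begin{lem}\label{neck}
For each admissible path $h_\sigma$ there are $\nu,\eta>0$ such that the following metrics have $\Ric_4>0$:
\begin{enumerate}
\item[(a)] $dr^2+\rho(r)^2h_\sigma$, for any fixed $\sigma$, provided that $0<\rho'\leq\nu$ and $(\rho^5)''\leq0$;
\item[(b)] $dr^2+\rho(r)^2h_{\eta\log r}$ on $[1,e^{1/\eta}]\times N$, where $\rho=cr^{1/5}$ and $0<c\leq5\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat each piece of the path separately, so assume that $h_\sigma=(g_0)_{t(\sigma)}$. Rescaling the components along $N$ by $\rho$ identifies frames of the warped metrics with frames of $dr^2+h_\sigma$. For such a frame put
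\[P(F)=\sum_iR_0(v_1,(e_i)_1),\qquad\beta(F)=4\,dr(v)^2+\sum_idr(e_i)^2 .\]
Here $w\mapsto w_1$ is the projection to $TN$ followed by the isomorphism in \eqref{lift}. Both functions are continuous in $\sigma$ and $F$, and $P\geq0$.

Suppose that $P(F)=0$. Either $v=\pm\partial_r$, or by \eqref{null} the map $w\mapsto w_1$ has a kernel on the span of $F$. In both cases that span contains $\partial_r$, so $\beta(F)\geq1$. By compactness there is a $\nu>0$ such that
\begin{equation}\label{key}
P(F)+\lambda^2\bigl(5\beta(F)-\tfrac92\bigr)>0\qquad\text{for all $\sigma$, $F$ and }0<\lambda\leq\nu .
\end{equation}

In case (a), O'Neill's formula and the curvature of a warped product give
\begin{equation}\label{warp}
\rho^2\Ric(F)\geq P-\rho\rho''\beta-\rho'^2(4-\beta).
\end{equation}
The condition $(\rho^5)''\leq0$ says that $-\rho\rho''\geq4\rho'^2$. So the right side is at least $P+\rho'^2(5\beta-4)$, which is positive by \eqref{key}.

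In case (b), $t$ depends on $r$. Where $t>0$, our metric is the base of a Riemannian submersion from
\[dr^2+f_1^2g_0+f_2^2b,\qquad f_1=\rho,\quad f_2=\rho\,t^{-1/2}.\]
Let $T_1,T_2$ be the tangent spaces of $N$ and $K$. The curvature operator of this metric is the sum of those of $f_1^2g_0$ and $f_2^2b$, and of a diagonal operator. The latter equals $-f_i''/f_i$ on $\partial_r\wedge T_i$ and $-f_i'f_j'/(f_if_j)$ on $T_i\wedge T_j$.

If we drop the nonnegative curvature of $K$ and replace $f_2$ by $f_1$ in the diagonal operator, we get the right side of \eqref{warp}. To estimate the error in this replacement, note that
\[\frac{f_2'}{f_2}-\frac{f_1'}{f_1}=-\frac{t'}{2t},\qquad
\frac{f_2''}{f_2}-\frac{f_1''}{f_1}=-\frac{t''}{2t}+\frac{3t'^2}{4t^2}-\frac{t'\rho'}{t\rho}.\]
By \eqref{lift}, the components of a unit horizontal bivector in $\partial_r\wedge T_2$ and $T_1\wedge T_2$ have squared norm $O(t)$. The component in $\Lambda^2T_2$ has squared norm $O(t^2)$. The error in $\Ric(F)$ is therefore
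\[O\bigl(|t''|+t'^2/t+|t'|/r\bigr).\]

Since $t(\sigma)$ is smooth, nonnegative and constant near the ends, we have $(dt/d\sigma)^2\leq Ct$. With $\sigma=\eta\log r$ and $\eta\leq1$, the error is thus $O(\eta/r^2)$, with a constant depending only on the path. Now $\rho'=\rho/(5r)$ and $-\rho\rho''=4\rho'^2$, so
\[\rho^2\Ric(F)\geq P+\rho'^2(5\beta-4-C'\eta).\]
This also holds where $t=0$, by continuity, or by \eqref{warp} if $t$ vanishes on an interval. Choose $\eta$ with $C'\eta\leq1/2$. As $\rho'\leq c/5\leq\nu$, the claim follows from \eqref{key}.
\end{proof}

For a path of metrics $h_\sigma$ with positive scalar curvature, constant near its ends, the metric $dr^2+h_{\sigma(r)}$ has positive scalar curvature once $\sigma'$ and $\sigma''$ are small. We call it a \emph{slow cylinder}. When it joins two caps, the isotopy class of the result does not depend on the parametrization.

Let $\phi$ be as in \eqref{word}. We obtain an admissible path $\gamma$ from $h_B$ to $\phi^*h_{S^4}$ in three stages. First undo the Cheeger deformation $h_B$. Then follow the appropriate pullbacks of $\gamma_{\tau_1},\dots,\gamma_{\tau_\ell}$, using that $\iota$ preserves $g_0$. Finally perform the Cheeger deformation leading to $\phi^*h_{S^4}$.

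\begin{thm}\label{glue}
The manifold $Y_B\cup_\phi Y_{S^4}$ has a metric $g$ with $\Ric_4>0$. It is isotopic to the metric $\hat g$ obtained by joining the two caps with a slow cylinder on $\gamma$.
\end{thm}

\begin{proof}
We travel from $Y_{S^4}$ to $Y_B$, so apply Lemma \ref{neck} to the reverse of $\gamma$. In an arc length coordinate, the collar of $e^{2\epsilon\psi}g_B$ is a warped product with $\rho=e^{\epsilon\psi}$. It satisfies $|\rho'|=\epsilon|\psi'|$ and $\rho\rho''=\epsilon\psi''$. Hence $(\rho^5)''<0$ there for small $\epsilon$. We make three choices in order.
\begin{enumerate}
\item On the first cap $Y_{S^4}$ choose $\psi$ with $\psi''(0)<0$ and $\psi''<0<\psi'$ on $[r_1,r_2]$. Take $\epsilon$ so small that Lemma \ref{cap} applies and the outward slope $\rho'$ on the collar is less than $\nu$.
\item Take the neck of Lemma \ref{neck}(b), with $c/5$ smaller than the outward slope at the boundary of that cap.
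\item On the cap $Y_B$ choose $\psi$ with $\psi''<0$ everywhere. Then $\rho$ increases in the inward direction. Take $\epsilon$ so small that Lemma \ref{cap} applies and the inward slope is smaller than the final slope of the neck.
\end{enumerate}

Rescale the caps so that their boundaries match those of the neck. This does not change slopes. Near each junction the metric is $dr^2+\rho^2h$ with $h$ fixed, $0<\rho'<\nu$, and $\rho^5$ concave with one corner. Smooth the corner, keeping $\rho^5$ concave. By Lemma \ref{neck}(a), the resulting metric $g$ has $\Ric_4>0$.

By construction $g$ is conformal to a metric $\hat g$ which consists of the two original caps and a cylinder $d\hat r^2+h_\sigma$, with $d\hat r=dr/\rho$. On the neck $d\sigma/d\hat r=O(c)$ and $d^2\sigma/d\hat r^2=O(c^2)$. So this is a slow cylinder if $c$ was chosen small enough. Write $g=\omega^{4/5}\hat g$. The conformal Laplacian is linear, so interpolating linearly between $\omega$ and $1$ gives an isotopy.
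\end{proof}

\begin{rem}\label{limit}
The construction rests on a metric on $D^4\times S^3$ with $\Ric_4>0$ and strictly convex boundary. A compact manifold with $\Ric_3>0$ and strictly convex boundary has the homotopy type of a complex of dimension at most 2 \cite{Wu}. So no such cap exists for $k\leq3$.
\end{rem}

\section{Linear plumbings}

Fix $B\in\{S^4,\CP^2\}$ and twists $\tau_1,\dots,\tau_\ell$. Let $W_1$ be the $D^4$ bundle over $B$ obtained by attaching a handle $D^4\times D^4$ via $\tau_1$ to the disc bundle associated to $Y_B$. Obtain $W_{i+1}$ from $W_i$ by attaching another handle $D^4\times D^4$. The attaching map identifies the face $D^4\times S^3$ of the previous handle with the face $S^3\times D^4$ of the new one, via $\tau_{i+1}\iota$.

We call $W=W_\ell=W(B;\tau_1,\dots,\tau_\ell)$, with either orientation, a \emph{linear plumbing}. It is spin, and
\[\partial W=Y_B\cup_\phi(D^4\times S^3)\]
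with $\phi$ as in \eqref{word}.

The group $H_4(W)$ has a basis $e_1,\dots,e_\ell$. Here $e_1$ is the zero section of $W_1$, and $e_{i+1}$ is the union of the core of handle $i+1$ and the cocore of handle $i$. Orient each $e_i$ by the core of its handle. The intersection matrix is tridiagonal with $e_i\cdot e_{i+1}=\pm1$. These signs alternate, because the standard orientations of consecutive handles induce opposite orientations of $W$.

Put $n_i=e_i\cdot e_i$ and $m_i=p(e_i)$. Composing $\tau_i$ with $\tau_{a,b}$ changes $n_i$ by $\pm(a+b)$ and $m_i$ by $\pm(a-b)$. The second sign does not depend on $i$. For $i\geq2$ the trivial twist has $n_i=m_i=0$. Since $p$ is characteristic, the pairs $(n_i,m_i)$ can be prescribed arbitrarily, subject only to $n_i\equiv m_i\bmod2$.

\begin{prop}\label{sinv}
Let $W$ be a linear plumbing whose boundary has vanishing rational Pontryagin class. The metric $g$ of Theorem \ref{glue} satisfies $s(\partial W,g)=t(W)$.
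\end{prop}

\begin{proof}
By Theorem \ref{ks} it suffices to extend a metric isotopic to $\hat g$ over $W$. All metrics in this proof have positive scalar curvature and are products near the boundary. Let $T=D^4\times S^3$ and $T'=S^3\times D^4$ carry the products of the torpedo and round metrics. We use two observations.

First, suppose that a path of metrics on the boundary of a cap extends to a path of metrics on the cap. Then the initial cap, followed by a slow cylinder, is isotopic to the final cap. In particular we may replace the last cap $Y_{S^4}$ and the adjacent stage of $\gamma$ by $T$.

Second, the twists and the actions used in Lemma \ref{path} and in $Y_B$ are linear in the second factor $S^3$. So the same constructions make sense when this factor is replaced by the torpedo $D^4$. In particular $\gamma_\tau$ extends to a path on $S^3\times D^4$ from $T'$ to $\tau^*T'$.

Let $Z_i$ be $Y_B$ followed by the slow cylinder on $\gamma$ up to the end of $\gamma_{\tau_i}$. Its boundary is identified isometrically with $(N,g_0)$. We show by induction that the metric $Z_i\cup T$ on $\partial W_i$ extends over $W_i$. For $i=1$, replace the second factor $S^3$ by $D^4$ throughout.

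For the inductive step write $Z_{i+1}\cup T=Z_i\cup U$. Here $U$ is the slow cylinder on $\gamma_{\tau_{i+1}}$ capped off by $T$, with its boundary identified with $N$ by means of $\iota$. Choose a metric on a hexagon $H$ which is flat near the boundary, with straight sides and right angles. Scale it up until $H\times N$ has positive scalar curvature. Attach the products of $Z_i$, $T$ and $U$ with an interval along alternate sides. The result has three boundary components,
\[Z_i\cup T,\qquad T\cup U,\qquad Z_i\cup U.\]

The first bounds $W_i$ by induction. The second is $T'$, followed by the slow cylinder on $\gamma_{\tau_{i+1}}$ and then by $T$. By the two observations it is isotopic to $T'\cup T$ under the identification given by $\tau_{i+1}$. This is a doubly warped metric on $S^7=\partial(D^4\times D^4)$ with concave warping functions. Interpolating them linearly with those of a round metric gives an isotopy, so the metric extends over the disc.

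Filling in these two components gives $W_i$ with a handle attached along $T$ via $\tau_{i+1}\iota$. This is $W_{i+1}$.
\end{proof}

We next change $t(W)$ without changing the homeomorphism type of the boundary. For $j\in\Z$ let
\[W^{(j)}=W(B;\tau_1,\dots,\tau_{\ell-1},\kappa^{-1}\tau_\ell,\kappa^j,\kappa),\]
oriented compatibly with $W$.

\begin{lem}\label{append}
We have $\partial W^{(j)}\cong\partial W\#\Sigma_j$, where $\Sigma_j$ is a homotopy sphere with Eells--Kuiper invariant $\pm j/28$. If $t(W)$ is defined, then $t(W^{(j)})=t(W)\pm j/28$. The signs do not depend on $j$.
\end{lem}

\begin{proof}
We have $n_{\ell+1}=n_{\ell+2}=0$, so $e_{\ell+1}$ and $e_{\ell+2}$ span a hyperbolic plane. On them $p$ takes the values $\pm2j$ and $\pm2$. Since the signs of $e_i\cdot e_{i+1}$ alternate, the orthogonal complement has basis $e_1,\dots,e_{\ell-1},e_\ell+e_{\ell+2}$. The contributions of $\kappa^{-1}$ and $\kappa$ to $p(e_\ell+e_{\ell+2})$ cancel. So this complement, together with the restriction of $p$, is isomorphic to $(H_4(W),p)$. Thus the signature is unchanged and $p^2$ changes by $\pm8j$, which proves the second claim.

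The gluing map of $\partial W^{(j)}$ is $\kappa\chi\kappa^{-1}\phi$, where
\[\chi(u,v)=\iota\kappa^j\iota(u,v)=(v^juv^{-j},v).\]
Since $\chi$ extends over $D^4\times S^3$, we may glue by $(\chi^{-1}\kappa\chi\kappa^{-1})\phi$ instead. Both $\kappa$ and $\chi$ act trivially on homology. By Theorem \ref{kreck} their commutator is isotopic to a diffeomorphism supported in a disc.

Hence $\partial W^{(j)}\cong\partial W\#\Sigma_j$, where $\Sigma_j$ is independent of $W$ up to orientation. To identify it, take $W$ to be the Hopf disc bundle, with boundary $S^7$, and apply the second claim.
\end{proof}

\section{Manifolds with cyclic fourth cohomology}

Theorem \ref{A} reduces to the following statement.

\begin{prop}\label{real}
Each $M$ in Theorem \ref{A} is orientation preservingly diffeomorphic to $\partial W\#\Sigma$ for some linear plumbing $W$ and some homotopy sphere $\Sigma$.
\end{prop}

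Indeed, Lemma \ref{append} then gives $\partial W^{(j)}\cong M$ for all $j$ in a residue class modulo 28. By Theorem \ref{glue} and Proposition \ref{sinv}, $M$ carries metrics with $\Ric_4>0$ and $s=t(W)\pm j/28$ for all such $j$. These values fill a coset of $\Z$, and Theorem \ref{ks} completes the proof of Theorem \ref{A}.

Case (c) of the proposition is immediate. The bundles over $\CP^2$ with spin total space are those with $w_2\neq0$. They all agree over the 2-skeleton, so they are the boundaries of the $W(\CP^2;\tau_1)$.

\subsection{2-connected manifolds}
By Smale's theorem \cite{Sm}, $M$ has a handle decomposition with one handle of each index $0,3,4,7$. If $H^4(M,\Z)=0$ we insert a cancelling pair to arrange this. The first two handles form a $D^4$ bundle over $S^3$, and so do the last two. Such bundles are trivial, so $M$ is the union of two copies of $D^4\times S^3$.

By the consequence of Theorem \ref{kreck} noted above, the gluing map has the form \eqref{word} up to a diffeomorphism supported in a disc. The latter contributes a connected sum with a homotopy sphere. This proves case (a).

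\subsection{Manifolds of type $r$}
Choose $(V,z)$ bounding $M$ as in Section 1. After surgery we may assume that $V\to B\mathrm{Spin}\times\CP^\infty$ is 4-connected, so that $H_3(V)=0$. Then $L=H^4(V,M)$ is a nondegenerate integral lattice with dual $L^*=H^4(V)$. The quotient $L^*/L=H^4(M)$ is cyclic of order $r$ and generated by $z^2$. Hence $z^4=c/r$ with $\gcd(c,r)=1$. The class $p\in L^*$ is characteristic, that is, $p\cdot y\equiv y\cdot y\bmod2$ for $y\in L$.

Now let $W$ be a linear plumbing with $B=\CP^2$ and nonsingular intersection matrix $A$. Let $z$ also denote a generator of $H^2(W)$. Then $z^2$ is, up to sign, the first vector of the basis dual to $e_1,\dots,e_\ell$. Since $A$ is tridiagonal with entries $\pm1$ next to the diagonal, $z^2$ generates the cokernel of $A$. So $\partial W$ is of type $|\det A|$, and the description of the previous paragraph applies to $W$ as well. We choose $W$ in two steps.

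First, $z^4=(A^{-1})_{11}$ is the reciprocal of the continued fraction
\[n_1-\cfrac{1}{n_2-\cfrac{1}{n_3-\cdots}}\,.\]
Choose the $n_i$ so that this reciprocal is $c/r$. If $c=0$, take $\ell=2$ and $n_2=0$. The determinants of $A$ and of its lower right minor of size $\ell-1$ are coprime, so $|\det A|=r$.

Second, $(A^{-1})_{1\ell}=\pm1/r$. So changing $m_\ell$ by 2 changes $pz^2$ by $\pm2/r$. For both $V$ and $W$ the class $rz^2$ lies in the lattice, and hence $r\,pz^2$ is an integer congruent to $r^2z^4=rc$ modulo 2. We can therefore choose $m_\ell$ so that $V$ and $W$ have the same $pz^2$.

It follows that $M$ and $\partial W$ have the same $s_2$ and $s_3$. To compare $s_1$, let $\Lambda$ be the lattice generated by $L_V\oplus(-L_W)$ and $\zeta=(z_V^2,z_W^2)$. It is integral because $\zeta\cdot\zeta=0$. It is unimodular because it contains a lattice of determinant $\pm r^2$ with index $r$.

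The vector $(p_V,p_W)$ is characteristic for $L_V\oplus(-L_W)$ and orthogonal to $\zeta$. So it belongs to $\Lambda$ and is characteristic for $\Lambda$. The square of a characteristic vector in a unimodular lattice is congruent to the signature modulo 8, and thus
\[p_V^2-p_W^2\equiv\sign(V)-\sign(W)\bmod8 .\]
This says that $s_1(M)-s_1(\partial W)\in\frac1{28}\Z/\Z$. A connected sum with a homotopy sphere removes the difference, and Theorem \ref{class} proves case (b). \qed

\section{Circle bundles with bounded curvature and diameter}

We prove Theorem \ref{B}, using the following facts from \cite{EZ} and \cite[Section 4]{Go}.

Fix one of the two families and the parameter $t$. There is a closed 8-manifold $P$ with a free $T^2$ action and an invariant metric of nonnegative curvature. The members of the family are quotients $M_e=P/S^1_e$. These are circle bundles over $X=P/T^2$, with primitive Euler class $e\in H^2(X,\Z)\cong\Z^2$. The class $e$ depends linearly on $(a,b)$.

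The order of $H^4(M_e,\Z)$ is $|r(e)|$, where $r(e)$ is, up to sign, the determinant of multiplication by $e$ from $H^2(X)$ to $H^4(X)$. It is the quadratic form
\[r=t(a+b)^2-ab\ \text{ for }M^t_{a,b},\qquad r=a^2-2tb^2\ \text{ for }\bar M^{2t}_{a,b}.\]
Its discriminant $\delta$ is $1-4t$ and $8t$ respectively. In the second family $b$ is assumed to be even.

Let $W_e$ be the associated disc bundle. The quotient metric $g_e$ has $\sec\geq0$ and $\scal>0$. Its $s$ invariant is
\begin{equation}\label{se}
s(M_e,g_e)=\frac{\sign(W_e)}{224}-\frac{p_1^2}{896}+\frac{\varepsilon}{384}\,(2p_1e^2-e^4),
\end{equation}
with $\varepsilon=1$ in the first family and $\varepsilon=0$ in the second. The characteristic numbers are those of $W_e$.

Finally, fix $r\neq0$ and choose integers $m,n$ with $ma+nb=1$. The invariants $s_i(M_e)$ depend only on $\sign(W_e)$ and on the residues of $a,b,m,n,t$ modulo $\lambda=2^7\cdot3\cdot7\cdot|r|$.

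\smallskip
\emph{We may assume that $\delta$ is positive and not a square.} In \cite[Section 4]{Go} one finds an infinite sequence of parameters, with varying $t$ and constant $r$, all giving the manifold $M$. In the two families we have
\[(a+b)^2\delta=(a-b)^2-4r,\qquad b^2\delta=4a^2-4r .\]
The coefficient of $\delta$ is constant along the sequence. If it is nonzero, the square on the right tends to infinity. Since $r\neq0$, the number $\delta$ is then eventually positive and not a square. If the coefficient is zero, $\delta$ runs through a nonconstant two-sided arithmetic progression, which contains positive nonsquares.

\smallskip
\emph{Infinitely many circle bundles over $X$ are diffeomorphic to $M$.} Fix such a $t$ and write $M=M_e$. By Pell's equation, the form $r$ is preserved by a hyperbolic element $A\in SL(2,\Z)$. Passing to a power, we may assume that $A$ has positive eigenvalues and that $A\equiv I\bmod\lambda$. Put $e_j=A^je$, and transform $(m,n)$ by the inverse transpose.

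The $e_j$ lie on one branch of the hyperbola $r=r(e)$. The signature of $W_{e_j}$ is that of the form $(x,y)\mapsto e_jxy$ on $H^2(X)$, which stays nondegenerate along this branch. So the signature is constant. Hence the $M_{e_j}$ have the same $r,s_1,s_2,s_3$, and by Theorem \ref{class} they are all diffeomorphic to $M$.

\smallskip
\emph{The $s$ invariants are unbounded.} We have $p_1(W_e)=p_1(X)+e^2$. By the Thom isomorphism, the characteristic numbers in \eqref{se} are obtained by dividing by $e$ and evaluating on $X$. The inverse of $e:H^2(X,\Q)\to H^4(X,\Q)$ is linear in $e$ as long as $r(e)$ is fixed. Therefore
\[s(M_{e_j},g_{e_j})=\Bigl(\frac{\varepsilon}{384}-\frac1{896}\Bigr)\,e_j^3[X]+O(|e_j|).\]

The directions of the $e_j$ converge to an isotropic line of $r$, whose slope is a quadratic irrational. Up to a factor, $r$ is the Hessian of the rational cubic form $e^3[X]$. A common root of a binary cubic and its Hessian is a multiple root. If the cubic vanished on the limiting line, then this line and its Galois conjugate would both be double roots. The cubic would then be zero, contradicting $r\neq0$. So $|s(M_{e_j},g_{e_j})|\to\infty$.

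By \cite[Section 2]{Go}, metrics on $M$ with $\sec\geq0$, $\scal>0$ and distinct $|s|$ lie in distinct path components of $\M_{\sec\geq0}(M)$. Thus the $g_{e_j}$ represent infinitely many components.

\smallskip
\emph{The geometry is bounded.} The diameter of $M_{e_j}$ is at most that of $P$. Let $K$ be the Killing field generating $S^1_{e_j}$. By O'Neill's formula, for orthonormal horizontal vectors $v,w$,
\[\sec_{g_{e_j}}(v,w)=\sec_P(v,w)+3\,\frac{\langle\nabla_vK,w\rangle^2}{|K|^2}.\]
The last term does not change when $K$ is rescaled. It is bounded uniformly over the unit circle in the Lie algebra of $T^2$, because $T^2$ acts freely on the compact manifold $P$. A single rescaling of $P$ therefore gives $0\leq\sec\leq1$ for all $j$. This proves Theorem \ref{B}. \qed

\end{document}
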